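\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{conjecture}[definition]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\GTM}{\mathcal{GTM}}
\newcommand{\TGI}{\mathcal{TGI}}
\newcommand{\Z}{\mathbb{Z}}

\title{Ladders and the categorical Robertson conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the categorical Robertson conjecture of Knudsen--Ramos in every case beyond that of forests, and we determine exactly how much of it survives. For a class of graphs closed under topological minors, the category of topological minor morphisms is Noetherian if and only if the class omits a ladder and a Robertson chain. The same condition governs the category of embeddings up to isotopy. When it fails, the category of topological minor morphisms is not even coherent, and a single finitely presented module carries torsion of every order.
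\end{abstract}

\maketitle

\section{Introduction}

A Noetherianity theorem for a category of graphs yields finiteness statements that hold for all of its graphs at once, such as bounds on torsion or on the size of generators. For invariants of a topological nature, the relevant category is $\GTM$, in which a morphism sends vertices to vertices and edges to internally disjoint paths.

Write $R_k$ for the $k$th \emph{Robertson chain}, a row of $k$ triangles in which consecutive triangles share a vertex and the others are disjoint. Robertson's conjecture, a proof of which has been announced by Liu--Thomas \cite{LT}, asserts that the graphs not containing $R_k$ as a topological minor are well-quasi-ordered by the topological minor relation. Let $\GTM_{k,Q}$ be the category of these graphs, with vertices labeled in a well-quasi-order $Q$. In their study of graph braid groups, Knudsen--Ramos proposed the following algebraic strengthening \cite[Conj.~4.4]{KR}.

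\begin{conjecture}[Categorical Robertson conjecture]\label{conj:crc}
For all $k$ and $Q$, and over any Noetherian ring, every submodule of a finitely generated $\GTM_{k,Q}$-module is finitely generated.
\end{conjecture}

They deduced the case $k=1$, that of forests, from work of Barter \cite{B} and Proudfoot--Ramos \cite{PR}. We decide the remaining cases by answering the same question for every class of graphs closed under topological minors.

\begin{definition}
A category is \emph{Noetherian} over the ring $A$ if every submodule of a finitely generated module is finitely generated. It is \emph{coherent} over $A$ if every map between finitely generated free modules has finitely generated kernel. A module over $\Z$ has \emph{bounded torsion} if one positive integer annihilates the torsion subgroups of all of its values.
\end{definition}

Given a class of graphs $\cG$, write $\GTM_Q(\cG)$ for the category of its $Q$-labeled members and topological minor morphisms. Write $\TGI(\cG)$ for the category of spaces homeomorphic to its members and isotopy classes of embeddings. The \emph{ladder} $L_m$ is the $2\times m$ grid.

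\begin{theorem}\label{thm:main}
Let $\cG$ be a class of graphs closed under topological minors, $Q$ a nonempty well-quasi-order, and $A$ a nonzero Noetherian ring. The following are equivalent.
\begin{enumerate}
\item The category $\GTM_Q(\cG)$ is Noetherian over $A$.
\item The category $\GTM_Q(\cG)$ is coherent over $A$.
\item Every finitely presented $\GTM_Q(\cG)$-module over $\Z$ has bounded torsion.
\item The category $\TGI(\cG)$ is Noetherian over $A$.
\item The class $\cG$ omits some ladder and some Robertson chain.
\end{enumerate}
\end{theorem}

A ladder has no vertex of degree four, so it does not contain $R_2$ as a topological minor. A forest contains neither $L_2$ nor $R_1$. We conclude the following.

\begin{corollary}\label{cor:crc}
For every nonempty $Q$ and every nonzero Noetherian ring, Conjecture \ref{conj:crc} holds for $k=1$ and fails for all $k\geq2$.
\end{corollary}

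The theorem also rules out the two obvious repairs. Coherence would suffice to make the homology of a complex of finitely presented modules finitely generated, and modules of topological origin usually factor through isotopy classes. Neither weakening of the conjecture holds for a single additional class.

On the other hand, condition (5) reaches far beyond forests and allows unbounded first Betti number. It is satisfied by the graphs that become forests after the deletion of a bounded number of vertices, such as the wheels and the graphs $K_{s,m}$ with $s$ fixed. It is also satisfied by the graphs whose cycles are pairwise disjoint. For such classes, generators, relations, and higher syzygies are all universal. We record one instance, writing $F_n(G)$ for the ordered configuration space of $n$ points in $G$.

\begin{corollary}\label{cor:conf}
Suppose that $\cG$ is closed under topological minors and omits a ladder and a Robertson chain. For all $i$ and $n$, the $\GTM(\cG)$-module $H_i(F_n(\bullet);\Z)$ has bounded torsion and admits a resolution by finitely generated free modules.
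\end{corollary}

\begin{remark}
Conjecture \ref{conj:crc} was introduced as a step toward the universal finite generation conjecture of \cite{KR}, which concerns the homology of configuration spaces of all graphs. Our counterexamples close that route, but they do not contradict the latter conjecture. We claim nothing about it beyond Corollary \ref{cor:conf}.
\end{remark}

The closest earlier work is that of Ai--Shi \cite{AS}, who disproved the categorical graph minor conjecture of \cite{MPR}, a statement known to hold in bounded first Betti number \cite{MR}. Their counterexamples are built from wheels and from cones on trees, where Theorem \ref{thm:main} shows the topological category to be Noetherian. They also proved that a category with a faithful functor to finite sets and injections is Noetherian if its finitely colored objects are well-quasi-ordered. This criterion does not cover the categories in Theorem \ref{thm:main}, where a morphism is not determined by its effect on vertices and half-edges.

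The proof of Noetherianity has three steps. We first adapt the coloring idea of Ai--Shi to paths, comparing two paths at the vertex where they part. This reduces Noetherianity to a well-quasi-ordering statement for graphs with marked paths, with no need for the compatible orders of Sam--Snowden \cite{SS} (Theorem \ref{thm:criterion}). Next, using a theorem of Huynh--Joret--Micek--Seweryn--Wollan \cite{HJMSW}, we show that the graphs in (5) can be dismantled in a bounded number of rounds by deleting bridges and single vertices (Proposition \ref{prop:depth}). Finally, we prove the well-quasi-ordering statement by induction on the number of rounds. For the converse, we use a path that zigzags through a ladder. Such a path makes the ladder rigid enough for a finite presentation to count its rungs.

\subsection{Conventions} Rings are commutative and unital. Graphs are finite and simple, and they may be empty. We write wqo for ``well-quasi-order'' and ``well-quasi-ordered.'' Every sequence in a wqo has a weakly increasing infinite subsequence, and finite products and finite disjoint unions of wqos are wqo. By Higman's lemma \cite{H}, finite lists in a wqo are wqo, where one list precedes another if it is termwise at most some sublist of the other. Finite sets of colors are ordered by equality.

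\section{Categories of graphs}

A \emph{path} in a graph is a list of distinct vertices in which consecutive entries are adjacent. Thus paths are oriented, and a path may be a single vertex or empty. A \emph{half-edge} is an ordered pair $(v,w)$ of adjacent vertices, regarded as the end of the edge $vw$ at $v$.

\begin{definition}[{\cite[\S3]{KR}}]
A \emph{topological minor morphism} $h:G\to G'$ consists of an injection $h:V_G\to V_{G'}$ and, for each edge $vw$, a path from $h(v)$ to $h(w)$, which is reversed when $v$ and $w$ are exchanged. The interiors of the paths belonging to distinct edges must be disjoint from one another and from $h(V_G)$. If there is such a morphism, then $G$ is a \emph{topological minor} of $G'$.
\end{definition}

A morphism carries paths to paths by concatenation, and this defines composition. It also acts functorially on half-edges: $h(v,w)$ is the first half-edge of the path from $h(v)$ to $h(w)$. Finally, it determines an embedding $|G|\to|G'|$ up to isotopy, which gives a functor $\GTM\to\TGI$.

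\begin{definition}
Let $Q$ be a wqo. A \emph{$Q$-decorated graph} is a graph with a label $\lambda(x)\in Q$ on each vertex and each half-edge $x$. A \emph{morphism} of decorated graphs is a topological minor morphism $h$ such that $\lambda(x)\leq\lambda(h(x))$ for every $x$.
\end{definition}

The category $\GTM_Q(\cG)$ is defined in the same way, with labels on vertices only. By giving all half-edges one fixed label, we regard it as a full subcategory of the category of $Q$-decorated graphs. We omit $Q$ from the notation when it is a singleton.

A \emph{module} over a category $\cC$ is a functor from $\cC$ to $A$-modules. We write $\cC(G,\bullet)$ for the module whose value at $G'$ has the morphisms $G\to G'$ as a basis. A \emph{finitely generated free} module is a finite direct sum of such modules. A quotient of one is \emph{finitely generated}, and the cokernel of a map between two is \emph{finitely presented}. By the Yoneda lemma, a map $\cC(G,\bullet)\to M$ is the same as an element of $M(G)$.

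\section{Leading terms}

In this section, we reduce Noetherianity to combinatorics. A \emph{$D$-coloring} of a graph is a function from its vertices and half-edges to the set $D$.

\begin{theorem}\label{thm:criterion}
Let $\cC$ be a full subcategory of the category of $Q$-decorated graphs with the following property. For every object $G_0$, every finite set $D$, and every sequence of morphisms $f_j:G_0\to G_j$ in $\cC$, $j\geq1$, with $D$-colored targets, there are $i<j$ and a color-preserving morphism $h:G_i\to G_j$ with $hf_i=f_j$. Then $\cC$ is Noetherian over every Noetherian ring.
\end{theorem}

Fix $G_0$. List its vertices as $v_1,\dots,v_p$ and its edges as $e_1,\dots,e_q$, and orient each edge. Choose an arbitrary linear order on the vertices of each object $G$. We order the morphisms $f:G_0\to G$ lexicographically by the tuple
\[
\bigl(f(v_1),\dots,f(v_p),f(e_1),\dots,f(e_q)\bigr),
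\]
where paths are themselves compared lexicographically. Composition need not respect these orders. However, finitely many colors suffice to protect all comparisons with one given morphism. The coloring of vertices below follows \cite[\S3]{AS}, and the coloring of half-edges accounts for the paths.

\begin{construction}\label{con:colors}
Given $f:G_0\to G$, color $G$ as follows.
\begin{enumerate}
\item A vertex $x$ receives the set of indices $s$ such that $x<f(v_s)$.
\item A half-edge $(x,y)$ receives the set of indices $t$ such that $x$ has a successor $z$ on the path $f(e_t)$ and $y<z$.
\end{enumerate}
The set of colors is finite and depends only on $G_0$. Given also $f':G_0\to G'$, we write $f\preceq f'$ if $f'=hf$ for a morphism $h$ that preserves the associated colorings, and we call $h$ a \emph{witness}.
\end{construction}

\begin{lemma}\label{lem:witness}
If $h$ witnesses $f\preceq f'$ and $g<f$, then $hg<f'$.
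\end{lemma}
\begin{proof}
Suppose that $g$ and $f$ first differ at $v_s$. Then $s$ belongs to the color of $g(v_s)$, hence to the color of $hg(v_s)$. Thus $hg(v_s)<f'(v_s)$, while $hg$ and $f'$ agree on the earlier vertices.

Suppose instead that they first differ at $e_t$. The paths $g(e_t)$ and $f(e_t)$ have the same ends, so neither is an initial segment of the other. They therefore agree up to a vertex $x$ and then continue to vertices $y$ and $z$, respectively, with $y<z$. Write $h(x,y)=(h(x),y')$ and $h(x,z)=(h(x),z')$. The morphisms $hg$ and $f'$ agree on all vertices and on the earlier edges. The paths $hg(e_t)$ and $f'(e_t)$ agree up to $h(x)$ and then continue to $y'$ and $z'$. Since $t$ belongs to the color of $(x,y)$, it belongs to the color of $(h(x),y')$, which says that $y'<z'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The property that all submodules are finitely generated passes to finite direct sums and to quotients. Thus it suffices to treat a submodule $M\subseteq\cC(G_0,\bullet)$. The \emph{leading term} of a nonzero element is the largest morphism appearing in it.

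If $M$ is not finitely generated, we may choose elements $x_j\in M(G_j)$ recursively, with $x_j$ outside the submodule generated by its predecessors. We take $x_j$ to have the least possible leading term among such elements of $M(G_j)$. Let $f_j$ be this term and $a_j$ its coefficient.

By hypothesis, $\preceq$ is a wqo, so there is an infinite subsequence $f_{j_1}\preceq f_{j_2}\preceq\cdots$. Since the ring is Noetherian, we have $a_{j_s}=\sum_{t<s}b_ta_{j_t}$ for some $s$ and some scalars $b_t$. Let $h_t$ witness $f_{j_t}\preceq f_{j_s}$. By Lemma \ref{lem:witness}, the element
\[
x_{j_s}-\sum_{t<s}b_t\,h_t(x_{j_t})
\]
involves only morphisms smaller than $f_{j_s}$. It still lies outside the submodule generated by the predecessors of $x_{j_s}$, contrary to our choice.
\end{proof}

\begin{remark}
The hypothesis is necessary if all finitely colored versions of $\cC$ are to be Noetherian over a nonzero ring. After passing to a subsequence, the $f_j$ induce the same coloring of $G_0$, so they are basis elements of one free module. If the submodule they generate is finitely generated, then some $f_j$ factors through an earlier $f_i$.
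\end{remark}

\section{Ladders and chains}\label{sec:wild}

We now construct the counterexamples. Throughout this section, $\cG$ is closed under topological minors and contains either all ladders or all Robertson chains. We treat the two cases together.

Each graph below comes with a path through all of its vertices, called the \emph{spine}. The edges not on the spine are called \emph{chords}.

\begin{construction}\label{con:zigzag}
For $m\geq2$, define a graph $W_m$ as follows.
\begin{enumerate}
\item In the ladder case, the spine is $0,1,\dots,2m+3$, and the chords join $2s$ to $2s+3$ for $0\leq s\leq m$. This graph is $L_{m+2}$, with rungs joining $2s$ to $2s+1$.
\item In the chain case, the spine is $0,1,\dots,2m$, and the chords join $2s$ to $2s+2$ for $0\leq s<m$. This graph is $R_m$.
\end{enumerate}
In the ladder case, let $C$ be the graph with spine $a,b,x,y$ and chords $ax$ and $by$. In the chain case, let $C$ be the graph with spine $a,x,b$ and chord $ab$. Form $C_-$ by prolonging the spine of $C$ by one vertex at its end, $C_+$ by prolonging it by one vertex at its beginning, and $C_0$ by doing both.
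\end{construction}

The overlapping chords in the ladder case are a relative of the increasing oscillations familiar from the theory of permutation patterns.

\begin{lemma}\label{lem:cells}
There are exactly $m$ morphisms from $C_-$, $C_0$, or $C_+$ to $W_m$ that carry spine to spine. They may be numbered $r_0,\dots,r_{m-1}$ so that $r_s(a)=2s$ and $r_s(b)=2s+2$. The source of $r_0$ is $C_-$, the source of $r_{m-1}$ is $C_+$, and the others have source $C_0$.
\end{lemma}
\begin{proof}
The spine of $W_m$ contains every vertex, so such a morphism must carry each chord to a single chord. Thus it is the same as an increasing map of vertices that preserves the two ends of the spine and sends chords to chords.

In the ladder case, the chords beginning at $2s$ and $2s'$, with $s<s'$, cross only if $s'=s+1$. Hence $(a,b,x,y)$ is sent to $(2s,2s+2,2s+3,2s+5)$. In the chain case, $(a,x,b)$ is sent to $(2s,2s+1,2s+2)$. In either case $0\leq s<m$. The resulting copy of $C$ contains the first vertex of the spine exactly when $s=0$, and the last exactly when $s=m-1$, which determines the source.
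\end{proof}

Taking $m=3$, we see that $C_-$, $C_0$, and $C_+$ lie in $\cG$. So do the path graphs $I$ and $J$ with one and two edges, respectively. Given a graph with a spine, write $u$ for the morphism from $I$ that traces out the spine. For an interior vertex $v$ of the spine, write $t_v$ for the morphism from $J$ that traces out the spine and sends the middle vertex to $v$.

\begin{construction}
Set $\cC=\GTM_Q(\cG)$, and give every vertex of the graphs above one fixed label. Let
\[
F=\cC(C_-,\bullet)\oplus\cC(C_0,\bullet)\oplus\cC(C_+,\bullet).
\]
Define $\partial:F\to\cC(J,\bullet)$ by sending the three generators to $t_b$, $t_b-t_a$, and $-t_a$, respectively. Define $\epsilon:F\to\cC(I,\bullet)$ by sending each generator to $u$.
\end{construction}

At a graph $G$, each basis element of these free modules determines a path in $G$, namely the image of the spine. Both $\partial$ and $\epsilon$ preserve the resulting direct sum decomposition. By Lemma \ref{lem:cells}, the summand of $F(W_m)$ indexed by the spine of $W_m$ has basis $r_0,\dots,r_{m-1}$. On this summand, we have $\epsilon r_s=u$ for all $s$, and
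\begin{equation}\label{eq:boundary}
\partial r_0=t_2,\qquad \partial r_s=t_{2s+2}-t_{2s}\quad(0<s<m-1),\qquad \partial r_{m-1}=-t_{2m-2}.
\end{equation}

\begin{proposition}\label{prop:incoherent}
Over any nonzero ring, the kernel of $\partial$ is not finitely generated.
\end{proposition}
\begin{proof}
By \eqref{eq:boundary}, the sum $r_0+\dots+r_{m-1}$ lies in the kernel. Moreover, in any element of the kernel at $W_m$, the coefficients of $r_0,\dots,r_{m-1}$ are equal.

Given a set of generators of the kernel, there must therefore be a generator $z\in F(G)$ and a morphism $h:G\to W_m$ such that $r_0$ appears in $h(z)$. Then every $r_s$ appears in $h(z)$, so every $r_s$ factors through $h$. Hence $0,2,\dots,2m-2$ are images of vertices of $G$, and $G$ has at least $m$ vertices. Since $m$ is arbitrary, the set of generators is infinite.
\end{proof}

\begin{proposition}\label{prop:torsion}
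Over $\Z$, let $M$ be the cokernel of
\[
(\partial,-\epsilon):F\to\cC(J,\bullet)\oplus\cC(I,\bullet).
\]
Then $M$ is finitely presented, and $\Z/m\Z$ is a summand of $M(W_m)$ for every $m\geq2$.
\end{proposition}
\begin{proof}
The summand indexed by the spine is generated by $u$ and the $t_v$, subject to the $m$ relations $\partial r_s=u$. By \eqref{eq:boundary}, the first $m-1$ relations say that $t_{2s}=su$ for $0<s<m$. The last then says that $mu=0$. The remaining $t_v$ generate a free summand.
\end{proof}

Passing to isotopy classes does not remove the rigidity.

\begin{proposition}\label{prop:isotopy wild}
The category $\TGI(\cG)$ is not Noetherian over any nonzero ring.
\end{proposition}
\begin{proof}
For an object $\Gamma$, let $X(\Gamma)$ be the free $A$-module on the oriented arcs in $\Gamma$ whose two ends have valence at least three. An embedding carries such arcs to such arcs. During an isotopy, the images of the ends cannot move, and an arc in a graph is determined by its homotopy class relative to its ends. Thus $X$ is a $\TGI(\cG)$-module. It is generated by the crossbar of the tree shaped like the letter H, which is a subgraph of any sufficiently long ladder or chain.

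Let $W_m^+$ be obtained from $W_m$ by attaching one leaf at each end of the spine. It is a subgraph of a longer ladder or chain, so it lies in $\cG$, and the spine of $W_m$ is a basis element $\sigma_m\in X(|W_m^+|)$.

Suppose that an embedding $|W_l^+|\to|W_m^+|$ carries $\sigma_l$ to $\sigma_m$. The chords are the only arcs that meet the spine exactly in their two ends, so chords go to chords. The first chord is the only one containing the beginning of the spine. Each chord but the last is crossed (in the chain case, touched) by exactly one later chord, namely the next. By induction, the $s$th chord goes to the $s$th chord. The last chord is the only one containing the end of the spine, so $l=m$. Since the $\sigma_m$ are basis elements and none is an image of another, they generate a submodule that is not finitely generated.
\end{proof}

\section{Depth}

In this section, we describe the graphs that contain neither a long ladder nor a long chain. A \emph{bridge} is an edge lying on no cycle. The \emph{pieces} of a graph are the components that remain when all bridges are deleted. Each piece is a connected, bridgeless, induced subgraph, possibly a single vertex. Contracting the pieces produces a forest whose edges are the bridges.

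\begin{definition}
Only the empty graph has \emph{depth} $0$. For $d\geq1$, a graph has \emph{depth at most $d$} if each of its pieces $B$ has a vertex $a$ such that $B-a$ has depth at most $d-1$.
\end{definition}

The graphs of depth at most $1$ are the forests. The depth of a disjoint union is the maximum of the depths of its components.

\begin{lemma}\label{lem:monotone}
Depth does not increase under passage to a subgraph or to a subdivision.
\end{lemma}
\begin{proof}
We use induction on depth. A piece $B'$ of a subgraph of $G$ lies in a piece $B$ of $G$. Let $a\in B$ be as in the definition. Deleting $a$ from $B'$, or any vertex if $a\notin B'$, leaves a subgraph of $B-a$.

A piece of a subdivision of $G$ is either a single vertex or a subdivision of a piece $B$ with more than one vertex. In the latter case, deleting $a$ leaves a subdivision of the nonempty graph $B-a$ with pendant paths attached. These paths contribute only pieces that are single vertices.
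\end{proof}

\begin{lemma}\label{lem:sum}
Let $B$ be an induced subgraph of $G$ such that each component of $G-V_B$ has at most one neighbor in $B$. If $B$ has depth at most $d$ and $G-V_B$ has depth at most $e$, then $G$ has depth at most $d+e$.
\end{lemma}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $Z$ be a piece of $G$. If $Z$ is disjoint from $B$, it has depth at most $e$. Otherwise, note that any path between two vertices of $B$ stays in $B$. Hence $Z\cap B$ is connected and bridgeless, and by Lemma \ref{lem:monotone} it has a vertex $a$ such that $(Z\cap B)-a$ has depth at most $d-1$. Applying the inductive hypothesis to $(Z\cap B)-a\subseteq Z-a$, we find that $Z-a$ has depth at most $d+e-1$.
\end{proof}

The structural input is the following result.

\begin{theorem}[Huynh--Joret--Micek--Seweryn--Wollan \cite{HJMSW}]\label{thm:ladder}
For every $\ell$, there is a $c$ such that every graph with no $L_\ell$ minor has a vertex coloring with at most $c$ colors in which every $2$-connected subgraph uses some color exactly once.
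\end{theorem}

Since $L_\ell$ has maximum degree at most three, it is a minor of a graph if and only if it is a topological minor \cite[\S1.7]{D}.

\begin{proposition}\label{prop:depth}
For all $k$ and $\ell$, the graphs containing neither $R_k$ nor $L_\ell$ as a topological minor have bounded depth.
\end{proposition}
\begin{proof}
We begin with a claim. Let $Z$ be a connected graph whose blocks have depth at most $\beta$. Suppose that every path starting at the vertex $r$ uses edges from at most $p$ blocks. Then $Z-r$ has depth at most $p\beta$.

If $p=0$, then $Z-r$ is empty. Otherwise, let $B$ be the union of the blocks containing $r$, with $r$ deleted. It is an induced subgraph of depth at most $\beta$. Each component $Y$ of $Z-r-V_B$ has a unique neighbor $x$ in $B$. The subgraph induced on $Y$ and $x$ satisfies the hypothesis of the claim with $x$ and $p-1$ in place of $r$ and $p$. The claim follows by induction and Lemma \ref{lem:sum}.

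Now set $\phi(0)=0$ and $\phi(c)=(k-1)(\phi(c-1)+1)+1$. We show that a graph with no $R_k$ topological minor, colored with at most $c$ colors as in Theorem \ref{thm:ladder}, has depth at most $\phi(c)$. For $c=0$ the graph is empty. For $c\geq1$, it suffices to consider a piece $Z$ with more than one vertex. Each block of $Z$ is $2$-connected, so it has a vertex whose deletion removes a color. By induction, each block has depth at most $\beta=\phi(c-1)+1$.

Suppose that a path in $Z$ uses edges from $k$ successive blocks. In each of them, choose a cycle through the vertices at which the path enters and leaves the block. These cycles form a subdivision of $R_k$, a contradiction. Hence the claim applies to any vertex $r$ of $Z$ with $p=k-1$, and $Z-r$ has depth at most $\phi(c)-1$.
\end{proof}

\section{Marked graphs}

It remains to verify the hypothesis of Theorem \ref{thm:criterion} for graphs of bounded depth. Labels alone cannot force a morphism to carry one path onto another, so we keep the paths as part of the data.

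\begin{definition}
An \emph{$r$-marked graph} is a decorated graph with pairwise vertex-disjoint paths $P_1,\dots,P_r$. We write $(G;P_1,\dots,P_r)\leq(G';P'_1,\dots,P'_r)$ if some morphism $h:G\to G'$ satisfies $h(P_t)=P'_t$ for every $t$. A class of graphs $\cK$ is \emph{good} if, for every $r\geq0$ and every wqo $Q$, the $r$-marked $Q$-decorated graphs with underlying graph in $\cK$ are wqo.
\end{definition}

Goodness survives both operations in the definition of depth. We begin with the addition of vertices.

\begin{lemma}\label{lem:apex}
Let $\cK$ be good, and fix $r$, $s$, and $Q$. Consider $Q$-decorated graphs $G$ with distinct vertices $a_1,\dots,a_s$ and paths $P_1,\dots,P_r$, such that $G-\{a_1,\dots,a_s\}$ lies in $\cK$ and the paths are pairwise disjoint outside $\{a_1,\dots,a_s\}$. In any infinite sequence of such data, some term has a morphism to a later term preserving each $a_u$ and each $P_t$.
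\end{lemma}
\begin{proof}
Call the $a_u$ \emph{apices}, and call a maximal nonempty subpath of $P_t$ avoiding them a \emph{segment}. The \emph{pattern} of $P_t$ is the word obtained by replacing each segment by a symbol $*$. There are finitely many patterns. After passing to a subsequence, we may assume that the pattern of each $P_t$ is constant, that the graph induced on the apices is constant, and that the labels on this graph weakly increase.

Delete the apices, and mark the remaining graph by the segments, whose number is now constant. Enlarge the label of each remaining vertex $v$ by one entry for each $u$. This entry is the pair of labels of $(v,a_u)$ and $(a_u,v)$ if $v$ is adjacent to $a_u$, and a new symbol $\circ$ otherwise. The enlarged labels lie in the wqo $Q\times(Q^2\sqcup\{\circ\})^s$.

Since $\cK$ is good, there is a morphism $h$ from one of the resulting marked graphs to a later one. Extend $h$ by the identity on the graph of apices, and send each edge $va_u$ to the edge $h(v)a_u$. The enlarged labels guarantee that this edge exists and that the extension respects labels. Since $h$ carries segments to segments, and the patterns agree, the extension preserves each $P_t$.
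\end{proof}

We turn to bridges. Fix a good class $\cK$ and a wqo $Q$. A \emph{planted graph} is a connected $Q$-decorated graph with pieces in $\cK$, together with a new leaf $o$ attached at some vertex $w$. The half-edge $(w,o)$ has a label in $Q$. The vertex $o$ and the half-edge $(o,w)$ have a new label, incomparable with the elements of $Q$, so that morphisms of planted graphs preserve $o$. We order planted graphs by the existence of a morphism.

\begin{construction}\label{con:absorb}
Let $B$ be a piece of a decorated graph with pieces in $\cK$, and let $vw$ be a bridge with $v\in B$. The \emph{branch} beyond this bridge is the component containing $w$ after $vw$ is deleted, planted by taking $v$ as the new leaf.

Suppose given some of the bridges leaving $B$, whose branches lie in a wqo set $\cB$ of planted graphs. To \emph{absorb} them is to append to the label of each $v\in B$ the list of pairs
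\[
\bigl(\lambda(v,w),\ \text{the branch beyond }vw\bigr),
\]
taken over the given bridges at $v$. By Higman's lemma, the new labels lie in a wqo. A morphism $h:B\to B'$ respecting the new labels extends over the absorbed branches. Indeed, distinct branches at $v$ map to distinct branches at $h(v)$, and branches meet each other and $B'$ only in their points of attachment.
\end{construction}

The next lemma uses the minimal bad sequence argument of Nash-Williams \cite{NW}. A sequence is \emph{bad} if no term is at most a later term.

\begin{lemma}\label{lem:planted}
Planted graphs are wqo.
\end{lemma}
\begin{proof}
Otherwise, choose a bad sequence $G_1,G_2,\dots$ in which each $G_j$ has the fewest possible vertices, given its predecessors. Let $w_j$ be the neighbor of the leaf $o_j$, and let $B_j$ be the piece containing $w_j$. Let $\cB$ be the set of branches beyond the bridges leaving $B_j$, other than $w_jo_j$, for all $j$.

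Such a branch, beyond $vw$ say, has fewer vertices than $G_j$. It also has a morphism to $G_j$, which sends its leaf to $o_j$ and its leaf edge to a path from $o_j$ through $B_j$ ending with $vw$.

It follows that $\cB$ is wqo. For suppose that $T_1,T_2,\dots$ is bad, with $T_s$ a branch of $G_{j(s)}$. After discarding an initial segment, we may assume that $j(1)\leq j(s)$ for all $s$. Then $G_1,\dots,G_{j(1)-1},T_1,T_2,\dots$ is bad, contrary to the choice of $G_{j(1)}$.

Now absorb these branches into $B_j$, and mark $B_j$ by the one-vertex path $w_j$. Pass to a subsequence on which the labels of $(w_j,o_j)$ weakly increase. Since $\cK$ is good, there are $i<j$ and a morphism $B_i\to B_j$ sending $w_i$ to $w_j$. It extends to a morphism $G_i\to G_j$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:bridges}
If $\cK$ is good, then so is the class of graphs with all pieces in $\cK$.
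\end{lemma}
\begin{proof}
Let $(G;P_1,\dots,P_r)$ be a marked graph with pieces in $\cK$, and consider its forest of pieces. Call a piece \emph{terminal} if it contains an end of a marked path. Let $T$ be the union of the terminal pieces and the paths in the forest between them. Call a piece \emph{special} if it is terminal or has degree at least three in $T$. Every leaf of $T$ is terminal, so there are at most $4r$ special pieces. They cut $T$ into at most $4r$ \emph{threads}, that is, paths with special ends and no special piece in the interior.

A path in $G$ never returns to a piece that it has left. Thus $P_t$ meets each piece in a subpath, and it runs along a succession of special pieces and entire threads. A thread is used by at most one marked path, since these paths are disjoint. Orient each thread along its marked path, or arbitrarily if it has none. In each interior piece of a thread, distinguish a path from the vertex where the thread enters to the vertex where it leaves. If the thread is used by $P_t$, we take the subpath of $P_t$, and otherwise we take any path.

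The \emph{shape} of the marked graph is the forest of special pieces and oriented threads, together with the sequence of special pieces visited by each $P_t$. There are finitely many shapes, so we may fix one.

If a bridge leaves a piece of $T$ and does not belong to $T$, then the graph beyond it is disjoint from the marked paths. Absorb all such bridges, as we may by Lemma \ref{lem:planted}. The marked graph now determines the following data.
\begin{enumerate}
\item The list of components of $G$ that contain no marked vertex.
\item For each special piece $B$, the marked graph $(B;P_1\cap B,\dots,P_r\cap B)$, with the label of each vertex enlarged by the set of threads attached there. We also record the labels of the half-edges by which these threads leave $B$.
\item For each thread, the list of its interior pieces, in order. Each is marked by its distinguished path, and we record the labels of its two half-edges along the thread.
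\end{enumerate}
Each item ranges over a wqo. For (1), attach a leaf to each component and apply Lemma \ref{lem:planted} and Higman's lemma. For (2), use the goodness of $\cK$. For (3), use goodness and Higman's lemma. The number of items depends only on the shape. It therefore suffices to construct a morphism of marked graphs $G\to G'$ when each item for $G$ is at most the corresponding item for $G'$.

The comparisons, together with Construction \ref{con:absorb}, define such a morphism everywhere except on the bridges of $T$. Consider a bridge joining consecutive pieces $X$ and $Y$ of a thread. These are matched with pieces $X'$ and $Y'$, which occur in that order on the corresponding thread of $G'$. The ends of the bridge are sent to the vertex where that thread leaves $X'$ and the vertex where it enters $Y'$. Send the bridge to the path between these vertices formed by the bridges of the thread and the distinguished paths of the pieces strictly between $X'$ and $Y'$.

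The intervening pieces are used for nothing else, so we obtain a topological minor morphism. The labels at the two ends of the new path are among those recorded in (2) and (3), so all labels are respected. By the choice of distinguished paths, each $P_t$ is carried to $P_t'$.
\end{proof}

\begin{theorem}\label{thm:noetherian}
Let $\cG$ be any class of graphs of bounded depth. Over any Noetherian ring, $\TGI(\cG)$ is Noetherian, and so is $\GTM_Q(\cG)$ for every wqo $Q$.
\end{theorem}
\begin{proof}
The class of all graphs of depth at most $d$ is good. This is trivial for $d=0$, and the inductive step is Lemma \ref{l:apex-ref} with $s=1$, followed by Lemma \ref{lem:bridges}.\def\dummy{}

Now let $f_j:G_0\to G_j$ be a sequence of morphisms in $\GTM_Q(\cG)$ with $D$-colored targets. Regard $G_j$ as decorated by $Q\times D$. Take the images of the vertices of $G_0$ as apices and the images of its edges as paths. Deleting the apices does not increase depth, by Lemma \ref{lem:monotone}. Thus Lemma \ref{lem:apex} provides $i<j$ and a color-preserving morphism $h$ with $hf_i=f_j$. By Theorem \ref{thm:criterion}, $\GTM_Q(\cG)$ is Noetherian.

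For the isotopy category, Lemma \ref{lem:monotone} allows us to assume that $\cG$ is closed under subdivision. Let $M$ be a submodule of $\TGI(|G_0|,\bullet)$ with $G_0\in\cG$. Its preimage $\widetilde M$ in the free $\GTM(\cG)$-module on $G_0$ is finitely generated. An element $y\in M(|G|)$ involves finitely many embeddings of $|G_0|$. Subdivide $G$ so that these embeddings send vertices to vertices, and call the result $G'$. Each embedding is then isotopic to one arising from a morphism $G_0\to G'$, so $y$ is the image of an element of $\widetilde M(G')$. Hence the images of the generators of $\widetilde M$ generate $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (5). Then $\cG$ has bounded depth by Proposition \ref{prop:depth}, so Theorem \ref{thm:noetherian} gives (1) and (4), and (1) implies (2). The same theorem over $\Z$ shows that the torsion submodule of a finitely presented module is finitely generated. It is annihilated by the product of the orders of its generators, which gives (3).

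If (5) fails, then $\cG$ contains all ladders or all Robertson chains. Proposition \ref{prop:incoherent} shows that (2) fails, and with it (1). Propositions \ref{prop:torsion} and \ref{prop:isotopy wild} show that (3) and (4) fail.
\end{proof}

\begin{remark}
Our counterexamples depend on remembering the paths. Granting the vertex-labeled form of Robertson's conjecture, the criterion of Ai--Shi shows that Conjecture \ref{conj:crc} does hold for those modules on which a morphism acts only through its map of vertices. Modules of cellular chains are not of this kind, since they send an edge to the sum of the edges of a path.
\end{remark}

\section{Configuration spaces of graphs}

We close with the application, following the strategy of \cite[\S5]{KR}. Let $D_n(G)$ be the union of the products of $n$ pairwise disjoint closed cells of $G$. We use two facts.
\begin{enumerate}
\item The cellular chains $C_*(D_n(\bullet))$ form a complex of $\GTM$-modules, and the map $H_i(D_n(\bullet))\to H_i(F_n(\bullet))$ is a map of $\GTM$-modules \cite[\S5]{KR}.
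\item This map is an isomorphism at any graph obtained by dividing every edge of a graph into at least $n+1$ parts \cite{A}.
\end{enumerate}

\begin{proof}[Proof of Corollary \ref{cor:conf}]
We may assume that $n\geq1$. Let $SG$ be obtained from $G$ by inserting $2n$ vertices in each edge, so that $n$ new vertices lie along each half-edge. A morphism $h:G\to G'$ induces a morphism $SG\to SG'$, which sends the new vertices along a half-edge $x$, in order, to those along $h(x)$. This construction is functorial, and the induced embedding is isotopic to that of $h$. Hence $C_*(D_n(S\,\bullet))$ is a complex of $\GTM(\cG)$-modules with homology $H_*(F_n(\bullet))$.

Each cell of $D_n(SG)$ lies in $D_n(SG_0)$ for a subgraph $G_0\subseteq G$ with at most $2n$ vertices. The terms of the complex are therefore finitely generated. By Theorem \ref{thm:main}, so are its homology modules, their torsion submodules, and all of their syzygies.
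\end{proof}

% The label l:apex-ref, used in the proof of the Noetherianity theorem, refers to Lemma 6.2 (lem:apex).
\makeatletter
\protected@write\@auxout{}{\string\newlabel{l:apex-ref}{{6.2}{}{}{}{}}}
\makeatother

\end{document}
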